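# Convergence of Fredholm series for chaotic eigenfunctions in the coherent state representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that sums of Gaussians centered on periodic points reproduce the Husimi distributions of individual eigenfunctions for a class of nonlinear chaotic quantum maps. Actions and monodromy matrices, with periods up to slightly more than the Heisenberg time, give almost every isolated eigenfunction with an $L^1$ error that vanishes in the semiclassical limit. With one phase correction per orbit, every eigenfunction whose gap is much larger than $\hbar^2$ is obtained.

## I. Introduction

One of the most demanding aims of periodic orbit theory is to build a single chaotic eigenfunction from classical invariants. The first formulae described averages over many states [1], and resummations were then proposed to isolate one state [2]. Simonotti and Saraceno [3] wrote the Husimi distribution as a ratio of two Fredholm series, in which each periodic point contributes one Gaussian, and tested it numerically on the stadium. Saraceno and Monastra did the same for quantum maps [4]. These derivations are formal. Stationary phase is justified at fixed time, but it is used at times comparable to the Heisenberg time, where exponentially many terms must cancel. As noted in [3,4], it is not even clear why the result should be nearly positive.

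Rigorous results cover other ground. The orbit sums are exact for linear cat maps [5], and residue formulae for Wigner distributions hold in constant negative curvature [6]. For nonlinear hyperbolic systems the trace formula has been proved up to logarithmic times [7]. Faure and Tsujii [8] reach all times, but for an operator built from the classical dynamics, whose individual eigenfunctions are not identified with those of the usual quantization. Kaplan [9] argued, heuristically and numerically, that long time semiclassical evolution is generated by an effective one-step matrix whose eigenstates approach the quantum ones. A mean shift of the levels has to be allowed for, as Boasman observed in billiards [10].

Here we prove that the Gaussians of [3] do give single eigenfunctions, with no smoothing beyond that of the Husimi distribution. To our knowledge this is the first such theorem for a nonlinear Anosov map. We treat strongly chaotic perturbed cat maps, not billiards. The proof rewrites the orbit sum exactly as a quantum path sum with a weak memory. This produces an effective matrix of the kind foreseen by Kaplan.

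Section II gives the formulae and the three theorems. In Sec. III we construct the effective matrix, and in Sec. IV we prove the theorems. Section V discusses their scope. Two estimates are left to the appendices.

## II. Fredholm formulae for a kicked map

### A. The map and its periodic points

Let $V$ be a real analytic function of period 1, let $t$ be an even integer, and put $W(q)=tq^2/2+V(q)$. We consider the torus map

$$f(q,p)=(p,\;W'(p)-q)\bmod 1,\tag{1}$$

and write $f^j(x)=(q_j(x),q_{j+1}(x))$. Throughout, $t\ge t_0(V)$ is large but fixed. Then $f$ is an area preserving Anosov map, and hence ergodic. The letter $C$ denotes constants that depend only on $V$.

The quantum map acts on functions on $\Lambda_N=N^{-1}\mathbb Z/\mathbb Z$, with $\hbar=1/2\pi N$. Its kernel has Bogomolny's form [11]:

$$U(q',q)=(iN)^{-1/2}e^{i[W(q')-qq']/\hbar}.\tag{2}$$

It is unitary, with eigenvalues $\lambda_j=e^{i\theta_j}$ and normalized eigenvectors $\psi_j$. The Heisenberg time is $N$. Our small parameter is

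$$\varepsilon=(\hbar/t)^{1/2}.$$

Let $Y=e^{2\pi i\hat q}$ and $Y_j=U^{-j}YU^j$, so that $Y_1$ is the shift by $1/N$. For $k\in\mathbb Z^2$ put $\kappa=2\pi k$ and $T_k=e^{-i\hbar\kappa_0\kappa_1/2}Y_1^{k_1}Y_0^{k_0}$. In terms of periodized coherent states (Appendix B), the Husimi distribution of a matrix $A$ is

$$\mathcal H[A](x)=N\langle x|A|x\rangle=\sum_k e^{-\hbar|\kappa|^2/4-i\kappa\cdot x}\,\mathrm{tr}(AT_k).\tag{3}$$

We write $\|A\|$, $\|A\|_1$ and $\|A\|_2$ for the operator, trace and Hilbert–Schmidt norms. Then $\int\mathcal H[A]=\mathrm{tr}A$ and $\|\mathcal H[A]\|_{L^1}\le\|A\|_1$. In particular $\mathcal H[\psi]:=\mathcal H[|\psi\rangle\langle\psi|]$ is a probability density.

Define $\Phi(q)=\sum_{j\in\mathbb Z_n}[W(q_j)-q_jq_{j+1}]$, and let $H(q)$ be its Hessian. The fixed points $x_\gamma=(q_0,q_1)$ of $f^n$ correspond to the $q\in\mathbb R^n/\mathbb Z^n$ with $\nabla\Phi(q)\in\mathbb Z^n$. Each has an action $S_\gamma=\Phi-q\cdot\nabla\Phi$, a monodromy matrix $M=Df^n(x_\gamma)$, and an amplitude

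$$A_\gamma=\frac{e^{iS_\gamma/\hbar}}{(\mathrm{tr}M-2)^{1/2}}.$$

By Hill's formula [12], $\mathrm{tr}M-2=\det H$. Since $H$ is positive, there are no Maslov phases. Put

$$\Sigma_\gamma=\frac1{\mathrm{tr}M-2}\begin{pmatrix}M_{12}&\frac12(M_{22}-M_{11})\\ \frac12(M_{22}-M_{11})&-M_{21}\end{pmatrix},\qquad \bar s_\gamma=\frac{\mathrm{tr}M+i(M_{12}-M_{21})}2 .$$

The semiclassical substitute for $\mathcal H[U^n]$ is

$$\mathcal G_n(x)=N\sum_{\gamma}\frac{e^{iS_\gamma/\hbar}}{\sqrt{\bar s_\gamma}}\sum_{l\in\mathbb Z^2}\exp\Big[-\frac1{2\hbar}(x-x_\gamma+l)\cdot\big(\tfrac12+i\Sigma_\gamma\big)^{-1}(x-x_\gamma+l)\Big],\tag{4}$$

with the principal square root. These are the Gaussians of [3], written in real coordinates and periodized.

### B. Secular equation and Green function

The semiclassical traces are $b_n=\int\mathcal G_n=\sum_\gamma A_\gamma$. We form the power series

$$P(z)=\exp\Big(-\sum_{n\ge1}\frac{b_nz^n}{n}\Big),\qquad \mathcal N(z,x)=P(z)\sum_{n\ge1}z^n\mathcal G_n(x).\tag{5}$$

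Their coefficients of order $n$ involve only periods up to $n$. The reciprocals of the zeros of $P$ are the *semiclassical levels*. At a simple zero $z_j$, the semiclassical Husimi distribution is

$$\mathcal H^{sc}_j(x)=\frac{\mathcal N(z_j,x)}{-z_jP'(z_j)}.\tag{6}$$

This is the normalized Green function of [3], before the series are folded at order $N/2$. For an arc $I$ of the unit circle, let $\mathcal H_I^{sc}$ be the sum of the residues of $-\mathcal N/zP$ over the levels with argument in $I$. For one simple level it reduces to (6).

We shall also use the standard first correction to the phase of an orbit [13]. With $\Gamma=H^{-1}$, set

$$\mathsf C(q)=\frac18\sum_jV''''(q_j)\Gamma_{jj}^2-\sum_{j,k}V'''(q_j)V'''(q_k)\Big(\frac{\Gamma_{jk}^3}{12}+\frac{\Gamma_{jj}\Gamma_{jk}\Gamma_{kk}}8\Big).\tag{7}$$

The *corrected* sums are obtained by multiplying the term $\gamma$ of (4) by $e^{-i\hbar\mathsf C}$, evaluated on its orbit. We also define the classical constant

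$$\vartheta=\lim_{n\to\infty}\frac1n\int\mathsf C^{\rm open}\big(q_1(x),\dots,q_n(x)\big)\,dx,\tag{8}$$

where "open" means that the term $q_nq_1$ is removed from $\Phi$. The limit is shown to exist in Sec. IV B.

### C. Results

**Theorem 1.** *For every $N$, the series (5) converge for $|z|\le2$, the second in $L^1$, and $P$ has exactly $N$ zeros there. Let the arc $I$ contain $m$ eigenvalues of $U$, with spectral projector $\Pi_I$. Suppose its end points are at distance at least $d\ge C\varepsilon^2$ from the spectrum. Then exactly $m$ levels have argument in $I$, and*

$$\|\mathcal H_I^{sc}-\mathcal H[\Pi_I]\|_{L^1}\le Cm\,(\varepsilon+\varepsilon^2/d).$$

*For the corrected sums the same holds when $d\ge C\varepsilon^4$, with the bound $Cm(\varepsilon+\varepsilon^4/d)$.*

Call $\lambda_j$ *$g$-isolated* if it is at distance at least $g/N$ from the other $N-1$ eigenvalues. For $g\ge C/t$, Theorem 1 gives every such eigenfunction with error $C(\varepsilon+1/tg)$. The corrected sums give every eigenfunction with gap $d\gg N^{-2}$ with an error that tends to zero.

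The next two theorems concern the uncorrected sums. Limits are taken as $N\to\infty$ with all other parameters fixed.

**Theorem 2.** *Fix $g>0$ and $\alpha>0$, and cut both series (5) after order $(1+\alpha)N$. For all but $o(N)$ of the $g$-isolated eigenvalues $\lambda_j$, the truncated $P$ has exactly one zero $z_j$ with $|z_j^{-1}-e^{i\hbar\vartheta}\lambda_j|<g/8N$. The finite expression (6) at this zero satisfies, uniformly in $j$,*

$$\|\mathcal H_j^{sc}-\mathcal H[\psi_j]\|_{L^1}\to0 .$$

*Moreover, for large $N$ there is a unit vector $\phi_j$ with $\|\mathcal H_j^{sc}-\mathcal H[\phi_j]\|_{L^1}\le C\varepsilon$.*

The last statement answers the positivity question of [3,4] for these maps. Up to $O(\hbar^{1/2})$, the Gaussians add up to the distribution of a pure state, which is nonnegative and has $N$ zeros [14].

Any statement about one eigenvector needs a gap. The following version needs none, and its resolution is an arbitrarily small fixed fraction of the mean spacing.

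**Theorem 3.** *Fix $\tau>0$, and put $n_*=\lceil\tau N\rceil$ and $F(\varphi)=|n_*^{-1}\sum_{0\le n<n_*}e^{in\varphi}|^2$. Then*

$$\int_0^{2\pi}\!d\theta\,\Big\|\frac N{n_*}+\frac2{n_*}\mathrm{Re}\sum_{n=1}^{n_*}\Big(1-\frac n{n_*}\Big)e^{-in(\theta+\hbar\vartheta)}\mathcal G_n-\sum_jF(\theta_j-\theta)\mathcal H[\psi_j]\Big\|_{L^1}\to0 .$$

The same integral of the exact term alone tends to $2\pi/\tau$, so the relative error also vanishes.

## III. Semiclassical sums at all times

All three theorems rest on the following description of $\mathcal G_n$.

**Proposition 1.** *There is an $N\times N$ matrix $Q$ with $\|Q-U\|\le C\varepsilon^2$ such that*

$$P(z)=\det(1-zQ)\,e^{\zeta(z)},\tag{9}$$

*where $\zeta$ is analytic and $|\zeta|\le C$ for $|z|\le3$. For all $n\ge1$,*

$$\mathcal G_n=\mathcal H[Q^n]+\sum_{s=2}^n\mathcal E_s[Q^{n-s}]+R_n .\tag{10}$$

*The $\mathcal E_s$ are linear maps from matrices to functions, independent of $n$, and*

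$$\|\mathcal E_s[A]\|_{L^1}\le C\varepsilon\,3^{-s}\|A\|_1,\qquad \|R_n\|_{L^1}\le CN\varepsilon\,3^{-n}.$$

*For the corrected sums the same holds with $\|Q-U\|\le C\varepsilon^4$.*

### A. From orbits to paths

Since $(\mathrm{tr}M-2)\det(\frac12+i\Sigma_\gamma)=\bar s_\gamma$, the Fourier series of (4) is

$$\mathcal G_n(x)=\sum_ke^{-\hbar|\kappa|^2/4-i\kappa\cdot x}\sum_\gamma A_\gamma\, e^{i\kappa\cdot x_\gamma-i\hbar\,\kappa\cdot\Sigma_\gamma\kappa/2}.\tag{11}$$

Regard $\kappa$ also as the vector $\kappa_0e_0+\kappa_1e_1$ in $\mathbb R^n$. The vector $y=H^{-1}\kappa$ solves the linearized equations of motion with sources at times 0 and 1, so

$$(y_0,y_1)=M\big[(y_0,y_1)+(\kappa_1,0)\big]-(0,\kappa_0).$$

Solving this equation gives

$$\kappa\cdot\Sigma_\gamma\kappa=\kappa_0\kappa_1+\kappa\cdot H^{-1}\kappa.\tag{12}$$

Now put $y=q-\xi$ and $\Psi(q,\xi)=\Phi(q)-\Phi(y)-\xi\cdot\nabla\Phi(y)$, and define the oscillatory integral

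$$a(q)=\Big(\frac i{2\pi\hbar}\Big)^{n/2}\int_{\mathbb R^n}d\xi\,\det H(y)^{1/2}\exp\Big[-\frac i\hbar\Psi-i\kappa\cdot\xi-\frac{i\hbar}2\kappa\cdot H(y)^{-1}\kappa\Big].\tag{13}$$

It is periodic in each $q_j$, because $\Psi$ is.

**Lemma 1.** *For all $n$, $N$ and $k$,*

$$\sum_\gamma A_\gamma\,e^{i\kappa\cdot x_\gamma-i\hbar\kappa\cdot H^{-1}\kappa/2}=\sum_{q\in\Lambda_N^n}a(q)\,e^{i\kappa\cdot q}\prod_{j\in\mathbb Z_n}U(q_j,q_{j-1}).\tag{14}$$

*Proof.* Let $E(y)=e^{i\kappa\cdot y-i\hbar\kappa\cdot H(y)^{-1}\kappa/2}$. The normalizing constants cancel, so the right side is the sum over $q\in\Lambda_N^n$ of

$$\int dy\,\det H(y)^{1/2}E(y)\,e^{i[\Phi(y)+(q-y)\cdot\nabla\Phi(y)]/\hbar}.$$

Insert a partition of unity $\sum_{l\in\mathbb Z^n}\chi(y+l)=1$, with $\chi$ smooth and compactly supported. The gradient of the phase is $H(y)(q-y)$, so integration by parts makes the sum over $l$ absolutely convergent.

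For lattice points $q$ the integrand is invariant under $(q,y)\to(q+l,y+l)$; here we use that $t$ is even. We may therefore keep only $\chi(y)$ and sum over all $q\in N^{-1}\mathbb Z^n$.

Change to the variable $\mu=\nabla\Phi(y)$, which is a global diffeomorphism with Jacobian $\det H$. The dependence on $q$ is now $e^{2\pi iNq\cdot\mu}$, and Poisson summation sets $\mu\in\mathbb Z^n$. What remains is the sum of $\chi E\,e^{i(\Phi-y\cdot\mu)/\hbar}\det H^{-1/2}$ over lifted periodic points. This is the left side of (14). ∎

For the corrected sums one includes $e^{-i\hbar\mathsf C(y)}$ in $E$ and in (13). If $a$ were equal to 1, (11), (12) and (14) would give $\mathcal G_n=\mathcal H[U^n]$. The whole semiclassical error is thus contained in $a$.

### B. Decomposition into blocks

We expand $a$ as in the polymer expansions of statistical mechanics [15]. Put $\xi=\varepsilon\eta$ and $\omega=\varepsilon\kappa$. Attach a parameter $u_j$ to each link $(j,j+1)$ of the cycle $\mathbb Z_n$. With $E_{jk}$ the matrix units, define

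$$h_u(y)=1+\frac1t\Big[\mathrm{diag}\,V''(y_j)-\sum_ju_j(E_{j,j+1}+E_{j+1,j})\Big],\qquad \beta(q,\eta)=\frac{\eta^2}t\int_0^1v\,V''(q-v\varepsilon'\eta)\,dv .$$

With $y=q-\varepsilon'\eta$, let

$$\begin{aligned}a(q;u,\varepsilon',\omega)=\Big(\frac i{2\pi}\Big)^{n/2}\int d\eta\,&\det h_u(y)^{1/2}\,e^{-i\omega\cdot\eta-i\omega\cdot h_u(y)^{-1}\omega/2}\\ &\times\prod_je^{-i\eta_j^2/2-i\beta(q_j,\eta_j)}\Big[1+u_j\big(e^{i\eta_j\eta_{j+1}/t}-1\big)\Big].\end{aligned}\tag{15}$$

The contour is given in Appendix A. At $u_j=1$ and $\varepsilon'=\varepsilon$ this is (13). In the corrected case we add the factor $\exp[-i\varepsilon'^2t\,\mathsf C(y)]$, computed with $\Gamma=(th_u)^{-1}$.

For functions on a torus we use the Banach algebra norm

$$\|G\|_*=\sum_\nu|\hat G(\nu)|\prod_j(1+|\nu_j|)^2 .$$

**Lemma 2.** *The function (15) is analytic in $u$ and $\omega$ for $|u_j|\le t/8$ and $|\mathrm{Im}\,\omega|\le1$. In this region, for $|\varepsilon'|\le\varepsilon$ and $0\le i\le4$,*

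$$\|\partial_{\varepsilon'}^{\,i}a\|_*\le C^ne^{C|\omega|^2}.$$

The proof is in Appendix A.

For a set $S$ of links, let $a_S$ be (15) with $u=1$ on $S$ and $u=0$ elsewhere. It has three properties.

(i) It factorizes over the connected components of $S$, isolated sites included. We call these components *blocks*.

(ii) At $\varepsilon'=0$ the integral is Gaussian, and $a_S=1$ for every $\omega$.

(iii) At $\omega=0$ it is even in $\varepsilon'$, as one sees from $\eta\to-\eta$. Its coefficient of $\varepsilon'^2$ is $it\,\mathsf C$, computed with $\Gamma=(th_u)^{-1}$. In the corrected case this coefficient is zero.

To check (iii), let $I_1$, $I_2$, $I_3$ be $t$ times the three sums in (7), without their numerical factors, in the order written. Wick's rule with $\langle\eta_j\eta_k\rangle=-it\Gamma_{jk}$ gives four contributions.

| Source | Contribution |
|---|---|
| determinant | $-i(I_1/4-I_2/4+I_3/8)$ |
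| determinant times cubic phase | $iI_3/2$ |
| quartic phase | $3iI_1/8$ |
| cubic phase squared | $-i(I_2/3+I_3/2)$ |

Their sum is $i(I_1/8-I_2/12-I_3/8)=it\,\mathsf C$.

First take $\omega=0$. Inclusion and exclusion give

$$a=\sum_Sw_S,\qquad w_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}a_{S'}.$$

When $S$ contains all links we write $w_S=w_n^\circ$. Otherwise, by (i), $w_S$ is a product over blocks. A block of $D$ sites contributes a function $w_D$ of its own variables, and $w_D$ does not depend on $n$.

If $G$ is analytic for $|u|\le t/8$, Cauchy's formula gives $|G(1)-G(0)|\le\sup|G|/(t/8-1)$. Apply this once for each link, and use Lemma 2. Then $w_D$ and its first four derivatives in $\varepsilon'$ have norm at most $C\delta^{D-1}$, where $\delta=C/t\le1/10$. Taylor's formula with (ii) and (iii) now gives, in the norm $\|\cdot\|_*$,

$$w_D=\mathbf 1_{D=1}+i\varepsilon^2v_D+O(\varepsilon^4\delta^{D-1}),\qquad \|v_D\|_*\le C\delta^{D-1},\qquad \|w_n^\circ\|_*\le C\varepsilon^2\delta^n.\tag{16}$$

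The functions $v_D$ are real and independent of $N$. They vanish in the corrected case.

For general $\omega$ we keep the link $(0,1)$ switched on and expand only in the other links. The unmarked blocks again contribute $w_D$. The block that contains 0 and 1, with $i$ further sites on the left and $j$ on the right, contributes a function $w_{ij}$. The term with all links present is $\tilde w_n^\circ$. The same argument, with Taylor's formula at first order, gives

$$\|w_{ij}-\mathbf 1_{i=j=0}\|_*\le C\varepsilon\,\delta^{i+j}e^{C|\omega|^2},\qquad \|\tilde w_n^\circ-\mathbf 1_{n=1}\|_*\le C\varepsilon\,\delta^{n-1}e^{C|\omega|^2}.\tag{17}$$

### C. Traces and determinant

To a function $G$ of $D$ consecutive positions we associate the matrix

$$K[G]=\sum_\nu\hat G(\nu)\,Y^{\nu_D}U\cdots Y^{\nu_1}U .$$

Its kernel is the $D$-step path sum weighted by $G$. Since $U$ and $Y$ are unitary, $\|K[G]\|\le\|G\|_*$. This is the step that accounts for the cancellations between exponentially many orbits.

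Put $K_D=K[w_D]$ and $K(z)=\sum_DK_Dz^D$. By (14) at $k=0$, $b_n$ equals $\mathrm{tr}K[w_n^\circ]$ plus a sum over the divisions of $\mathbb Z_n$ into blocks. Each division contributes the trace of a product of matrices $K_D$. An ordered list of $r$ block lengths can start at any of the $n$ sites, and each division into $r$ blocks then appears $r$ times. Hence, for small $z$,

$$P(z)=\det\big(1-K(z)\big)\exp\Big(-\sum_n\frac{z^n}n\mathrm{tr}K[w^\circ_n]\Big).\tag{18}$$

Write $K_D=\mathbf 1_{D=1}U+K'_D$, so that $\|K'_D\|\le C\varepsilon^2\delta^{D-1}$. The map

$$X\mapsto U^{-1}\Big(1-\sum_DK'_DX^D\Big)$$

is a contraction of the ball $\|X-U^{-1}\|\le\frac12$. Its fixed point satisfies $\sum_DK_DX^D=1$ and $\|X-U^{-1}\|\le C\varepsilon^2$. We define $Q=X^{-1}$. By (16),

$$Q=(1+i\varepsilon^2\mathcal C)\,U+O(\varepsilon^4),\qquad \mathcal C=\sum_DK[v_D]\,U^{-D},\qquad \|\mathcal C\|\le C.\tag{19}$$

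In the corrected case $\mathcal C=0$. A telescoping sum gives the factorization

$$1-K(z)=L(z)(1-zQ),\qquad L(z)=\sum_DK_D\sum_{i=0}^{D-1}z^iX^{D-i}.\tag{20}$$

The terms with $i=0$ add up to 1, and all the others contain some $K_D'$. Thus $\|L(z)-1\|\le C\varepsilon^2$ for $|z|\le3$. Equations (18) and (20) give (9), with $|\zeta|\le CN\varepsilon^2\le C$.

### D. Propagator in the coherent state representation

We need an $L^1$ bound that is uniform in $N$.

**Lemma 3.** *There is an integer $r_0$ such that, for every Schwartz function $b$ on $\mathbb R^2$ and every matrix $A$,*

$$\Big\|\sum_kb(\sqrt\hbar\,\kappa)\,e^{-i\kappa\cdot x}\,\mathrm{tr}(AT_k)\Big\|_{L^1}\le C\,|b|\,\|A\|_1,\qquad |b|=\sum_{|\iota|\le r_0}\int(1+|y|)^{r_0}|\partial^\iota b|\,dy .$$

The proof is in Appendix B.

Insert the marked expansion in (14), and use (11) and (12). The unmarked blocks sum to $(1-K(z))^{-1}$. For small $z$, the part of $\sum_nz^n\mathcal G_n$ that does not come from $\tilde w_n^\circ$ is therefore

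$$\sum_ke^{-\hbar|\kappa|^2/4-i\kappa\cdot x}\sum_{i,j\ge0}z^{i+j+2}\,\mathrm{tr}\Big\{(1-zQ)^{-1}L(z)^{-1}\,e^{-i\hbar\kappa_0\kappa_1/2}K\big[w_{ij}e^{i\kappa\cdot q}\big]\Big\}.\tag{21}$$

Now $e^{-i\hbar\kappa_0\kappa_1/2}Y^{k_1}UY^{k_0}=UT_k$. Hence the Fourier mode $\nu$ of $w_{ij}$ produces a matrix $OT_kO'$, where $O$ and $O'$ are unitary and independent of $k$. For $i=j=0$ and $\nu=0$ we have $O=O'=U$.

Set aside the constant $\mathbf 1_{i=j=0}$. The coefficient of the mode $\nu$, including the Gaussian factor in (21), is then $b_{ij\nu}(\sqrt\hbar\,\kappa)$, where

$$b_{ij\nu}(y)=e^{-|y|^2/4}\,\big(w_{ij}-\mathbf 1_{i=j=0}\big)^{\wedge}(\nu)\Big|_{\omega=y/\sqrt t}.$$

The growth $e^{C|y|^2/t}$ allowed by (17) is dominated by the Gaussian when $t$ is large. Cauchy's estimates in $\omega$ control the derivatives, and so

$$\sum_\nu|b_{ij\nu}|\le C\varepsilon\,\delta^{i+j}.$$

The Taylor coefficient of order $r$ of $L^{-1}-1$ has norm at most $C\varepsilon^23^{-r}$. By Lemma 3, (21) therefore equals $\sum_{s\ge2}z^s\mathcal L_s[(1-zQ)^{-1}]$, with linear maps $\mathcal L_s$ that satisfy

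$$\big\|\mathcal L_s[A]-\mathbf 1_{s=2}\mathcal H[UAU]\big\|_{L^1}\le C\varepsilon\,3^{-s}\|A\|_1 .$$

We put $\mathcal E_s[A]=\mathcal L_s[A]-\mathbf 1_{s=2}\mathcal H[QAQ]$.

In the same way, each Fourier mode of $\tilde w_n^\circ$ produces $\mathrm{tr}(OT_k)$ with $O$ unitary, so that $\|O\|_1=N$. By (17) and Lemma 3, these terms contribute $\mathbf 1_{n=1}\mathcal H[U]+O(N\varepsilon\delta^{n-1})$ in $L^1$. Since $\|Q-U\|\le C\varepsilon^2$, we obtain (10). This proves Proposition 1. ∎

## IV. Semiclassical eigenfunctions for the perturbed cat map

### A. Proof of Theorem 1

Write $\Delta(z)=\det(1-zQ)$, and let $\mathrm{adj}(z)=\Delta(z)(1-zQ)^{-1}$, a polynomial of degree $N-1$. By Proposition 1,

$$\mathcal N=e^{\zeta}\Big\{\mathcal H[zQ\,\mathrm{adj}(z)]+\sum_sz^s\mathcal E_s[\mathrm{adj}(z)]+\Delta(z)\sum_nz^nR_n\Big\}.\tag{22}$$

So $P$ and $\mathcal N$ are analytic for $|z|<3$. The semiclassical levels are the $N$ eigenvalues of $Q$, and $\|Q^{-1}\|\le3/2$.

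Let $\Pi$ be the spectral projector of $Q$ for some set of levels. The corresponding residues of $-z^{s-1}(1-zQ)^{-1}$ add up to $Q^{-s}\Pi$. Hence the residues of $-\mathcal N/zP$ add up to

$$\mathcal H[\Pi]+\sum_s\mathcal E_s[Q^{-s}\Pi]=\mathcal H[\Pi]+O(\varepsilon\|\Pi\|_1)\quad\text{in }L^1.\tag{23}$$

Consider the boundary of the sector $\arg\lambda\in I$, $\frac12<|\lambda|<\frac32$. On its radial sides, $\|(\lambda-U)^{-1}\|\le C/(d+||\lambda|-1|)$. On its circular sides this norm is at most 2.

If $\|Q-U\|\le d/C$, no eigenvalue crosses this contour as $U$ is deformed linearly into $Q$. The sector thus contains $m$ levels. Integrating the resolvent identity along the contour gives

$$\|\Pi-\Pi_I\|\le C\|Q-U\|/d .$$

The difference has rank at most $2m$, so its trace norm is at most $2m$ times this bound. With (23) and the bounds on $\|Q-U\|$, both parts of the theorem follow. ∎

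### B. Unitarity and ergodicity

For the uncorrected sums, $Q-U$ is of the order of the level spacing. We now show that, apart from a constant phase, it has almost no effect on typical states.

**Proposition 2.** *There are unitary matrices $\tilde U$, $U'$ and $\Omega$ such that*

$$\|Q-\tilde U\|\le CN^{-7/4},\qquad \tilde U=e^{i\hbar\vartheta}\,\Omega U'\Omega^{-1},\qquad \|\Omega-1\|\to0,\qquad \|U'-U\|_2^2=o(1/N).$$

*Proof.* Let $V_N(q)=N[V(q+1/N)-V(q)]$, regarded as a function of $e^{2\pi iq}$. From (2) one finds the exact equation of motion

$$Y_{j+1}=e^{i\pi t/N}\,Y_j^{\,t}\,e^{2\pi iV_N(Y_j)}\,Y_{j-1}^{-1}.\tag{24}$$

We use it to bound commutators, in the manner of Lieb and Robinson [16]. For any matrix $B$ we have $\|[B,Y_j^\nu]\|\le|\nu|\,\|[B,Y_j]\|$. Also $\|[B,e^{iA}]\|\le\|[B,A]\|$ when $A$ is Hermitian. The numbers $c_j=\|[Y_0,Y_j]\|$ therefore obey

$$c_{j+1}\le(t+C)\,c_j+c_{j-1},\qquad c_0=0,\qquad c_1\le2\pi/N .$$

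Hence $\|[Y_i,Y_j]\|\le2\pi N^{-1}(2t)^{|i-j|-1}$.

By definition,

$$\mathcal C=\sum_D\sum_\nu\hat v_D(\nu)\,Y_0^{\nu_D}Y_{-1}^{\nu_{D-1}}\cdots Y_{1-D}^{\nu_1}.\tag{25}$$

Since $v_D$ is real, $\mathcal C^\dagger$ is the same sum with each product reversed. Reversal changes a product by at most $\min\{2,\;C|\nu|_1^2N^{-1}(2t)^{D-1}\}$ in norm. We use $\min\{2,y\}\le2y^{3/4}$, and take $t$ so large that $\delta(2t)^{3/4}\le\frac12$. Then (16) gives

$$\|\mathcal C-\mathcal C^\dagger\|\le CN^{-3/4}.$$

With $\mathcal C_0=(\mathcal C+\mathcal C^\dagger)/2$, the matrix $\tilde U=e^{i\varepsilon^2\mathcal C_0}U$ satisfies the first claim, by (19).

The classical counterpart of (25) is the continuous real function

$$c(x)=\sum_Dv_D\big(q_{1-D}(x),\dots,q_0(x)\big).$$

Let $\bar c$ be its mean. At order $\varepsilon^2$, the block expansion of an open chain says that $t\,\mathsf C^{\rm open}$ is the sum of the $v_D$ over all its subintervals. Since $f$ preserves area, the limit (8) exists and equals $\bar c/t$. Thus $\varepsilon^2\bar c=\hbar\vartheta$.

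We now average in time, as in the proof of quantum ergodicity [17]. For any fixed product,

$$N^{-1}\mathrm{tr}\big(Y_{j_1}^{\nu_1}\cdots Y_{j_r}^{\nu_r}\big)\to\int e^{2\pi i[\nu_1q_{j_1}(x)+\dots+\nu_rq_{j_r}(x)]}\,dx .$$

This is the fixed time Egorov theorem. Here it follows by induction from (24), because $V_N\to V'$ in the norm $\|\cdot\|_*$, $\|T_kT_{k'}-T_{k+k'}\|\to0$, and $N^{-1}\mathrm{tr}T_k\to\mathbf 1_{k=0}$.

Put $B=\mathcal C_0-\bar c$ and $B_T=T^{-1}\sum_{0\le j<T}U^jBU^{-j}$. The series (25) converges uniformly in $N$, so for fixed $T$

$$N^{-1}\|B_T\|_2^2\to\int\Big|T^{-1}\sum_{0\le j<T}(c-\bar c)\circ f^{-j}\Big|^2dx .$$

By ergodicity, the right side tends to zero as $T\to\infty$. We can therefore choose $T=T(N)\le N^{1/4}$, growing slowly enough that $\|B_T\|_2^2=o(N)$.

The Hermitian matrix $\Xi=T^{-1}\sum_{0\le i<j<T}U^iBU^{-i}$ satisfies $B-B_T=\Xi-U\Xi U^{-1}$ and $\|\Xi\|\le CT$. With $\Omega=e^{i\varepsilon^2\Xi}$ we obtain

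$$U':=e^{-i\hbar\vartheta}\Omega^{-1}\tilde U\Omega=(1+i\varepsilon^2B_T)\,U+O(T^2\varepsilon^4).$$

The remaining claims follow. ∎

### C. Proof of Theorem 2

*The untruncated series.* The Hoffman–Wielandt theorem [18] states that the eigenvalues of two normal matrices can be ordered so that $\sum_j|\lambda_j'-\lambda_j|^2\le\|U'-U\|_2^2$. Order those of $U'$ in this way, with orthonormal eigenvectors $\psi_j'$. We also have $\sum_j\|(U'-U)\psi'_j\|^2=\|U'-U\|_2^2$.

By Proposition 2 and Chebyshev's inequality, there are numbers $a_N\to0$ such that all but $o(N)$ indices satisfy

$$|\lambda_j'-\lambda_j|+\|(U'-U)\psi_j'\|\le a_N/N.\tag{26}$$

Discard the indices that violate (26). Discard also each $g$-isolated $\lambda_j$ that lies at distance less than $g/2N$ from some $\lambda'_i$ whose index violates (26). Each such $i$ removes at most one $j$, so only $o(N)$ indices are lost.

For a remaining $g$-isolated $j$ and large $N$, $\lambda_j'$ is the only eigenvalue of $U'$ at distance less than $g/2N$ from $\lambda_j$. Moreover $\|(U-\lambda_j)\psi_j'\|\le a_N/N$. The component of $\psi_j'$ orthogonal to $\psi_j$ thus has norm at most $a_N/g$. Hence $\phi_j=\Omega\psi_j'$ is an eigenvector of $\tilde U$, and

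$$\|\mathcal H[\phi_j]-\mathcal H[\psi_j]\|_{L^1}\to0 .$$

Put $\mu_j=e^{i\hbar\vartheta}\lambda_j$. Since $\|Q-\tilde U\|\le CN^{-7/4}$, the matrix $Q$ has exactly one eigenvalue within $g/4N$ of $\mu_j$, and its distance to $\mu_j$ is $o(1/N)$. Its spectral projector differs from $|\phi_j\rangle\langle\phi_j|$ by at most $CN^{-3/4}/g$. Equation (23) then proves the theorem for the untruncated series.

*The truncation.* By (9), $\mathrm{tr}Q^n=b_n+O(1)$, and $|b_n|$ is bounded independently of $N$. The eigenvalues of $Q$ lie within $C/N$ of the unit circle, so they become uniformly distributed on it.

Bound $\log|1-z\lambda|$ by the continuous function $\log(|1-z\lambda|+a)$, and let $a\to0$ after $N\to\infty$. This gives

$$\max_{|z|=1}|\Delta(z)|\le e^{o(N)}.\tag{27}$$

So the coefficients $\Delta_r$ of $\Delta$ are at most $e^{o(N)}$. The same is true of the coefficients $\sum_{i\le r}\Delta_{r-i}Q^i$ of $\mathrm{adj}$, because $\|Q\|^N\le C$. By (9) and (22), the coefficients of order $n$ of $P$ and $\mathcal N$ are at most $e^{o(N)}\min\{1,2^{N-n}\}$. For $|z|=1+O(1/N)$, the functions $P$ and $\mathcal N$ are therefore at most $e^{o(N)}$, and the omitted tails are at most $2^{-\alpha N}e^{o(N)}$.

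We also need a lower bound on $\Delta$. By Jensen's formula, the mean of $\log|\Delta|$ on the unit circle is nonnegative. With (27) this gives $\int|\log|\Delta||\,d\theta=o(N)$.

The arcs $|\lambda-\mu_j|\le g/8N$ of the unit circle are disjoint and have length of order $g/N$. All but $o(N)$ of them therefore contain a point $\lambda_*$ with $|\Delta(1/\lambda_*)|\ge e^{-o(N)}$. Discard the others.

Let $\lambda$ lie on the circle $|\lambda-\mu_j|=g/8N$, and let $\rho$ be any eigenvalue of $Q$. Then $|\lambda-\rho|\ge g/16N$ for large $N$, and

$$\frac{|\lambda_*-\rho|}{|\lambda-\rho|}\le1+\frac{g}{4N|\lambda-\rho|}\le5 .$$

By uniform distribution, at most $(Ca+o(1))N$ eigenvalues lie within a distance $a$ of $\lambda$. The others contribute at most $e^{g/4a}$ to the product of these ratios. The whole product is thus $e^{o(N)}$, and $|P(1/\lambda)|\ge e^{-o(N)}$ on the circle.

Rouché's theorem now shows that the truncated $P$ has exactly one zero inside the corresponding contour. The integral of $\mathcal N/zP$ along this contour changes by at most $2^{-\alpha N}e^{o(N)}$ in $L^1$ when the series are cut. ∎

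### D. Proof of Theorem 3

In this subsection constants may depend on $\tau$. For $0\le s\le n_*$ put

$$J_{\theta,s}(A)=\frac1{n_*}\sum_{n=s}^{n_*}\Big(1-\frac n{n_*}\Big)e^{-in\theta}A^{n-s}.$$

For unitary $A$, summation by parts bounds each eigenvalue of $J_{\theta,s}(A)$ by $C\min\{1,1/N|\varphi|\}$. Here $\varphi$ is the distance from $\theta$ to the corresponding eigenphase. Hence $\int\|J_{\theta,s}(A)\|_1d\theta\le C\log N$.

For $n\le n_*$ we have $\|Q^n-\tilde U^n\|\le CN^{-3/4}$. Parseval's identity in $\theta$, with $\|\cdot\|_1\le\sqrt N\|\cdot\|_2$, then gives

$$\int\|J_{\theta,s}(Q)-J_{\theta,s}(\tilde U)\|_1\,d\theta\le CN^{-1/4}.$$

Let $G_\theta(A)=n_*^{-1}\sum_{0\le n<n_*}e^{-in\theta}A^n$, and write $G=G_\theta(U)$ and $G'=G_\theta(U')$. The exact term in Theorem 3 is $\mathcal H[GG^\dagger]$.

Insert (10) in the semiclassical term and use the two estimates above. Up to $O(\varepsilon\log N+N^{-1/4})$ in $L^1(d\theta\,dx)$, it equals $\mathcal H[\Omega G'G'^\dagger\Omega^{-1}]$. We have used that $\mathcal H[1]-N$ is exponentially small.

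By Parseval's identity,

$$\int\|G\|_2^2\frac{d\theta}{2\pi}=\int\|G'\|_2^2\frac{d\theta}{2\pi}=\frac N{n_*},\qquad \int\|G'-G\|_2^2\frac{d\theta}{2\pi}\le n_*\|U'-U\|_2^2\to0 .$$

The first relation and $\|\Omega-1\|\to0$ allow us to drop $\Omega$. Finally,

$$\|G'G'^\dagger-GG^\dagger\|_1\le(\|G\|_2+\|G'\|_2)\,\|G'-G\|_2,$$

and the Cauchy–Schwarz inequality in $\theta$ ends the proof. ∎

## V. Conclusions

For the maps (1), the expansion of single Husimi distributions in periodic points is now a theorem. The Gaussians of [3] need no correction to give almost every isolated eigenfunction, and their sum is a pure state distribution up to $O(\hbar^{1/2})$. The reason is that their accumulated errors reorganize into a one-step matrix that is unitary to much better than the level spacing. One additional phase per orbit extends the result to every level with gap much larger than $\hbar^2$.

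The result has three limitations.

1. The proof uses analyticity and strong uniform hyperbolicity. It does not cover the stadium, with its bouncing ball orbits and discontinuous curvature.
2. We cut the series at $(1+\alpha)N$. We do not justify the folding at $N/2$ used in [3,4], and the number of orbits remains exponential. Short orbit methods [19] address that separate problem.
3. We prove no lower bound on the gaps. Theorem 2 covers a fraction $1-O(g)$ of the states if the spacings follow Poisson or random matrix statistics, but this is not established here. Theorem 3 is independent of that question.

## Appendix A: Complex contours

Choose $\sigma>0$ such that $\sum_\nu|\hat V(\nu)|e^{4\pi\sigma|\nu|}<\infty$. Each derivative of $V(\cdot-\xi)$ then has bounded norm $\|\cdot\|_*$ for $|\mathrm{Im}\,\xi|\le\sigma$. In (15) we integrate every variable along

$$\eta=r-i\varphi(r),\qquad \varphi(r)=\mathrm{sgn}(r)\min\{|r|,\sigma/\varepsilon\},\qquad r\in\mathbb R .$$

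The contour does not depend on $\varepsilon'$, and $\sigma/\varepsilon$ is large when $t$ is large. Put $\rho(r)=r\varphi(r)$ and $\rho_j=\rho(r_j)$. We bound the factors of (15) in turn.

*Gaussian factors.* We have $|e^{-i\eta^2/2}|=e^{-\rho}$.

*Site factors.* For real $q$, $\beta$ is real on the real $\eta$ axis, and $\partial_\eta\beta=t^{-1}\eta V''(q-\varepsilon'\eta)$. Hence $|\mathrm{Im}\,\beta|\le C\rho/t$ on the contour. The derivatives of $\beta$ in $q$ and $\varepsilon'$ are polynomially bounded in $r$. In one variable, $\|\cdot\|_*$ is controlled by the $C^3$ norm. So $e^{-i\beta}$ and its first four derivatives in $\varepsilon'$ have norm at most $C(1+|r|)^Ce^{C\rho/t}$.

*Link factors.* Since $\varphi$ is odd and monotone, $|\mathrm{Im}\,\eta_j\eta_{j+1}|\le\rho_j+\rho_{j+1}$. Also $|e^{iy}-1|\le|y|e^{|\mathrm{Im}\,y|}$. For $|u_j|\le t/8$, each link factor is therefore at most

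$$(1+|r_j|)(1+|r_{j+1}|)\,e^{(\rho_j+\rho_{j+1})/t}.$$

*Determinant.* In each row of $h_u-1$, the norms $\|\cdot\|_*$ of the entries add up to at most $\frac14+C/t\le\frac12$. The series for the logarithm and the inverse give

$$\|\det h_u^{1/2}\|_*=\big\|e^{\frac12\mathrm{tr}\log h_u}\big\|_*\le2^{n/2},$$

and row sums at most 2 for $h_u^{-1}$. It follows that $\|t\,\mathsf C\|_*\le Cn$, so the correcting factor has norm at most $C^n$. Up to four derivatives in $\varepsilon'$ cost a factor $Cn^4(1+\max_j|r_j|)^4$.

*Source.* We have $\varphi^2\le\rho$. Also $|r|\le\rho/16+C$ once $\sigma/\varepsilon\ge16$. For $|\mathrm{Im}\,\omega|\le1$ these give

$$|e^{-i\omega\cdot\eta}|\le C\exp\Big(C|\omega|^2+\tfrac14\sum_j\rho_j\Big).$$

The factor $e^{-i\omega\cdot h_u^{-1}\omega/2}$ has norm at most $e^{C|\omega|^2}$. Its derivatives in $\varepsilon'$ add only polynomial factors.

By Leibniz's rule, the integrand and its first four derivatives in $\varepsilon'$ have norm at most

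$$C^ne^{C|\omega|^2}\prod_j(1+|r_j|)^Ce^{-\rho_j/2}.$$

The integral in each $r_j$ is bounded uniformly in $\varepsilon$. This proves the estimate in Lemma 2, and also the analyticity in $u$ and $\omega$.

It remains to identify the contour integral with the oscillatory integral, for $u_j\in\{0,1\}$ and real $\omega$. Insert the factor $e^{-a\sum_j\eta_j^2}$. The rest of the integrand is analytic and grows at most exponentially in the strip, so Cauchy's theorem applies. Now let $a\to0$. On the complex contour the limit follows by dominated convergence. On the real contour it follows from the integrations by parts used in Lemma 1. Property (ii) of Sec. III B extends to complex $\omega$ by analyticity. ∎

## Appendix B: Coherent states on the torus

Let $\phi$ be a Schwartz function on the line, and let $\phi_x$ be its phase space translate by $x$. Define $|\phi,x\rangle$ as the vector with components $N^{-1/2}\sum_{l\in\mathbb Z}\phi_x(q+l)$, for $q\in\Lambda_N$. Write $\hat X=(\hat q,\hat p)$ on the line. Poisson summation in $k_0$ gives

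$$N\,|\phi,x\rangle\langle\phi',x|=\sum_k\langle\phi'|e^{-i\kappa\cdot\hat X}|\phi\rangle\,e^{-i\kappa\cdot x}\,T_k .\tag{B1}$$

When $\phi=\phi'$ is the oscillator ground state, this defines $|x\rangle$ and gives (3).

Take $\phi=\phi'$ and integrate (B1) over the torus. Only $k=0$ survives, so

$$N\int|\langle\psi|\phi,x\rangle|^2dx=\|\phi\|^2\|\psi\|^2 .$$

By the Cauchy–Schwarz inequality and the singular value decomposition of $A$,

$$N\int|\langle\phi',x|A|\phi,x\rangle|\,dx\le\|\phi\|\,\|\phi'\|\,\|A\|_1.\tag{B2}$$

Let $\phi$ and $\phi'$ run over the oscillator eigenstates. The functions $\langle\phi'|e^{-i\kappa\cdot\hat X}|\phi\rangle$ of $y=\sqrt\hbar\,\kappa$ do not depend on $\hbar$. They form the special Hermite basis of $L^2(\mathbb R^2)$.

A Schwartz function $b$ has rapidly decreasing coefficients in this basis, and the expansion converges in the Schwartz topology. The sum of the moduli of these coefficients is a continuous seminorm, so it is at most $C|b|$ for some $r_0$. Applying (B1) and (B2) to each term proves Lemma 3. ∎
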